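\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\usepackage[a4paper,centering,margin=27mm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\e}{\mathrm{e}}
\newcommand{\im}{\mathrm{i}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Tb}{\mathbb{T}}
\newcommand{\Ic}{\mathcal{I}}
\newcommand{\Jc}{\mathcal{J}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\Vc}{\mathcal{V}}
\newcommand{\Wc}{\mathcal{W}}
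\newcommand{\uno}{\mathbf{1}}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Critical and super--critical Gaussian initial conditions]
  {Critical and super--critical Gaussian initial conditions for semi--linear PDEs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{random initial condition, semi-linear PDEs, Burgers, Navier--Stokes}
\begin{abstract}
We find the optimal range of Gaussian initial conditions for the viscous
Burgers equation. For general quadratic parabolic systems, Navier--Stokes
included, we prove local well--posedness for critical Gaussian data that lie
outside $BMO^{-1}$, up to an amplitude determined by a deterministic problem.
\end{abstract}
\maketitle

\section{Introduction}

This paper asks how rough a Gaussian initial condition can be before a
semi--linear parabolic equation ceases to make sense. The use of random data in
Cauchy problems goes back to Bourgain \cite{Bou} and to Burq and Tzvetkov
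\cite{BT}; see \cite{NPS} for Navier--Stokes. Bl\"omker, Cannizzaro and Romito
\cite{BCR} studied the parabolic case. Their main theorem concerns the Burgers
equation on the circle,
\begin{equation}\label{e:burgers}
  \partial_t u=u_{xx}+(u^2)_x,
\end{equation}
with a Gaussian Fourier series as datum. The standard deviations of its
coefficients are, with $d=1$,
\begin{equation}\label{e:model}
  \phi_k=\lambda\,|k|^{1-\frac d2}\bigl(\log(1+|k|)\bigr)^{-\nu-\frac12}.
\end{equation}
The $j$-th Littlewood--Paley block of such a field has size $j^{-\nu}2^j$. The
datum therefore lies exactly at the level of the critical space
$B^{-1}_{\infty,\infty}$ when $\nu=0$, and is super--critical when $\nu<0$. The
theorem of \cite{BCR} asserts local existence for $\nu>\frac12$.

One can reach $\nu>0$ by combining the Koch--Tataru theory \cite{KT} with the
$VMO$ criterion of Nishry and Paquette \cite{NP}. This stops at $\nu=0$, where
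$\sum\phi_k^2|k|^{-2}=\infty$, so that the datum is a.\,s. not in $H^{-1}$, and
hence not in $BMO^{-1}$. Chevyrev and Mirsajjadi \cite{CM1,CM2} treat a wide
class of equations for all strictly sub--critical power laws. The critical
results of \cite{GRZ,CD} concern reaction--diffusion equations with an amplitude
that vanishes together with the mollification scale. We keep the datum fixed and
address the following questions.
\begin{enumerate}
\item\textbf{What is the optimal range for Burgers?}
  The problem is globally well--posed for every $\nu>-\frac12$, and for
  $\nu=-\frac12$ if $\lambda<\sqrt{2\pi}$. The solutions with truncated data
  converge in probability if and only if $\nu>-\frac12$, or $\nu=-\frac12$ and
  $\lambda\leq\sqrt{2\pi}$ (Theorem~\ref{t:burgers}). In particular
  super--critical data are allowed. The proof uses the Cole--Hopf transform and
  multiplicative chaos, whose connection is known \cite{FLR,RV}.
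\item\textbf{Can the critical case be reached without a formula?}
  Yes. In any dimension, every quadratic system with the scaling of
  \eqref{e:burgers} is locally well--posed for $\nu>0$, and for $\nu=0$ if
  $\sqrt{2d}\,\lambda<\rho_*$ (Theorem~\ref{t:systems}). Here $\rho_*>0$ is the
  radius of the largest ball of $\dot H^{d/2-1}(\R^d)$ inside which the
  deterministic problem has uniform global bounds. For Navier--Stokes in
  dimension two, $\rho_*=\infty$. This is the main new result of the paper.
\item\textbf{Can a general theory go further?}
  No. For the complex Burgers equation the solutions with truncated data blow up
  in vanishing time if $-\frac12<\nu<0$, or if $\nu=0$ and $\lambda$ is large.
  Moreover, for every equation in our class, the a priori bound behind
  Theorem~\ref{t:systems} fails when $\sqrt{2d}\,\lambda>\rho_*$.
\item\textbf{What is not covered?}
  Uniqueness here means independence from the regularisation, as in
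  Definition~\ref{d:wp}. At the Burgers endpoint $\nu=-\frac12$,
  $\lambda=\sqrt{2\pi}$ we obtain only the convergence of the truncations. We do
  not treat the case $\sqrt{2d}\,\lambda=\rho_*$, nor Navier--Stokes with
  $\nu<0$.
\end{enumerate}

\section{The main examples}

On $\Tb^d=(\R/2\pi\Z)^d$ we consider, for $u$ with values in $\R^m$,
\begin{equation}\label{e:main}
  \partial_t u=\Delta u+B(u,u),\qquad B(u,v)=Q(D)(u\otimes v).
\end{equation}
The symbol $Q$ is smooth away from the origin, homogeneous of degree one, and
preserves real functions. We set $Q(0)=0$ and take $B$ symmetric. Let
$e_k=(2\pi)^{-d/2}\e^{\im k\cdot x}$, and let $\Pi$ be the identity or, if
$m=d\geq2$, possibly the Leray projector.

\begin{assumption}
The datum is $u_0=\sum_{k\neq0}\phi_k\Pi(k)\xi_ke_k$, where $\xi=\sum\xi_ke_k$ is
an $\R^m$--valued white noise and the weights $\phi_k=\phi_{-k}\geq0$ grow at
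most polynomially.
\end{assumption}

A \emph{cut--off} is an even, finitely supported function $\chi:\Z^d\to[0,1]$. We
write $u^\chi$ for the maximal smooth solution with datum $\chi(D)u_0$, and
$u^N$, $u_0^N$ when $\chi=\uno_{|k|\leq N}$. A \emph{regularisation} is a sequence
of cut--offs converging pointwise to $1$.

\begin{definition}\label{d:wp}
The problem is \emph{locally well--posed} if there are a random time $T>0$ and a
random smooth solution $u$ on $(0,T]\times\Tb^d$ such that
\begin{itemize}
\item a.\,s., $u(t)\to u_0$ in the sense of distributions as $t\downarrow0$;
\item for every regularisation, $u^{\chi_n}$ exists up to $T$ with probability
  tending to one, and converges to $u$ in probability, uniformly on compact
  subsets of $(0,T]\times\Tb^d$.
\end{itemize}
It is \emph{globally well--posed} if one solution $u$ serves for every finite $T$.
\end{definition}

\subsection{Burgers}

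\begin{theorem}\label{t:burgers}
Consider equation \eqref{e:burgers}.
\begin{enumerate}
\item If $\limsup\phi_k^2/|k|<2\pi$, the problem is globally well--posed.
\item If $\phi_k^2=2\pi|k|$, then $u^N$ converges in probability, locally
  uniformly for $t>0$, to a global smooth solution.
\item If $\liminf\phi_k^2/|k|>2\pi$, there is no regularisation and no $t>0$ for
  which $u^{\chi_n}(t)$ converges in probability, even as a distribution.
\end{enumerate}
\end{theorem}

\begin{remark}
In the 2017 preprint of \cite{BCR} the remainder $u-\e^{t\Delta}u_0$ is placed in
a space with time weight $t^\beta$, $\beta<\frac12$. We do not claim this, and we
use no result from that paper. For the weights \eqref{e:model} the quadratic term
of the Picard expansion has pointwise variance of order
$t^{-1}|\log t|^{-4\nu-2}$, which suggests that the exponent $\frac12$ cannot be
lowered.
\end{remark}

\subsection{General quadratic systems}

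Throughout, $q=d+2$. For a function of $z=(t,x)$ set
\[
  [w]_p=\|\sqrt t\,w\|_{L^p(t^{-q/2}dt\,dx)},\qquad
  \|w\|_X=[w]_q+[w]_\infty=\|w\|_{L^q}+\sup\sqrt t\,|w|.
\]
These norms are invariant under the scaling of \eqref{e:main}, and
$[w]_p\leq\|w\|_X$ for $p\geq q$. Let $H$ be the space of
$f\in\dot H^{d/2-1}(\R^d;\R^m)$ with $\Pi f=f$, normed by
$\|f\|_H=\||D|^{d/2-1}f\|_{L^2}$. Let $H_c$ be the subspace of functions with
compact spectrum. Each $f\in H_c$ is bounded, so it generates a unique maximal
mild solution $u_f$ on $\R^d$, bounded on compact time intervals. Define
\[
  \rho_*=\sup\Bigl\{\rho:\sup_{f\in H_c,\ \|f\|_H\leq\rho}\|u_f\|_X<\infty\Bigr\},
  \qquad
  \rho^*=\sup\Bigl\{\rho:\sup_{f\in H_c,\ \|f\|_H\leq\rho}[u_f]_\infty<\infty\Bigr\}.
\]
The norms are taken on $(0,\infty)\times\R^d$ and are infinite in case of
blow--up. Clearly $\rho_*\leq\rho^*$. Lemmas~\ref{l:kernel} and~\ref{l:heat}
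below and the contraction principle give $\rho_*>0$.

\begin{theorem}\label{t:systems}
Consider equation \eqref{e:main}.
\begin{enumerate}
\item Let $\lambda=\limsup\phi_k|k|^{d/2-1}(\log|k|)^{1/2}$. If
  $\sqrt{2d}\,\lambda<\rho_*$, the problem is locally well--posed, and
  $\sqrt t\,\|u(t)\|_\infty$ is bounded on $(0,T]$ by a deterministic constant.
\item Take the weights \eqref{e:model} with $\nu=0$. If
  $\sqrt{2d}\,\lambda>\rho^*$, then for all $M,T>0$,
  \[
    \Prob\bigl[u^N\text{ exists on }[0,T]\text{ and }
      \sqrt t\,\|u^N(t)\|_\infty\leq M\text{ there}\bigr]\longrightarrow0.
  \]
\item Consider \eqref{e:burgers} for complex valued $u$ (so $m=2$), with the
  weights \eqref{e:model}. If $-\frac12<\nu<0$, or if $\nu=0$ and $\lambda$ is
  large enough, then $u^N$ blows up by time $CN^{-2}$ with probability tending to
  one.
\end{enumerate}
\end{theorem}

\subsection{Navier--Stokes}

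Here $B(u,u)=-\Pi\operatorname{div}(u\otimes u)$. For $d=2$ we have
$\rho_*=\infty$. Indeed, the energy and Ladyzhenskaya inequalities give
$\|u_f\|_{L^4}\lesssim\|f\|_2$ and
$\|\operatorname{curl}u_f(t)\|_2\lesssim t^{-1/2}\|f\|_2$. Nash's estimate then
gives $\|\operatorname{curl}u_f(t)\|_\infty\lesssim t^{-1}\|f\|_2$, and
interpolation gives $[u_f]_\infty\lesssim\|f\|_2$. So every amplitude is allowed
at $\nu=0$.

For $d=3$, the a priori estimates of \cite{Gal,GIP} identify both $\rho_*$ and
$\rho^*$ with the minimal $\dot H^{1/2}$ norm of blow--up data studied in
\cite{RS}. We do not use this fact, but it shows that the first two statements of
Theorem~\ref{t:systems} then match. Recall that the deterministic problem is
ill--posed in $B^{-1}_{\infty,\infty}$ \cite{BoP}.

\subsection{The general strategy}

Write $\ell(t)=\log(2\vee\frac1t)$. When $\nu=0$, the rescaled datum in a typical
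cell of side $\sqrt t$ has size $\ell(t)^{-1/2}$. There are $t^{-d/2}$ cells,
however, and in some of them it has size one. The Gaussian isoperimetric
inequality says that, near any cell, the datum differs from a typical sample by a
function whose critical norm is at most about $\sqrt{2d}\,\lambda$. If this is
less than $\rho_*$, the deterministic theory controls the difference.

We use no Picard expansion. In Section~\ref{s:linear} we bound the linearised
equation when its coefficient is large but sparse. In Section~\ref{s:stoch} we
deduce that the solution is Lipschitz in the noise as long as it obeys such a
bound. Section~\ref{s:critical} recovers the bound by compactness. The pairing of
isoperimetry with a pathwise Cameron--Martin estimate is in the spirit of
\cite{FO}. Concentration of centred quantities is used for related problems in
\cite{CD,CM2}, and the compactness step is modelled on \cite{Gal,KK}.

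\section{The linear estimate}\label{s:linear}

The kernel of $\e^{t\Delta}Q(D)$ is bounded by
$\Kc(t,x)=C(\sqrt t+|x|)^{-d-1}$. This holds on $\R^d$, and for $t\leq1$ on
$\Tb^d$ with the geodesic distance. Write $z=(t,x)$, $z'=(s,y)$, and set
\[
  \Vc(u,v)(t)=\int_0^t\e^{(t-s)\Delta}B(u,v)\,ds,\qquad
  \Ic F(z)=\int_{0<s<t}\Kc(z-z')F(z')\,dz',
\]
so that $|\Vc(u,v)|\leq\Ic(|u||v|)$. We use freely two standard facts. Bounded
mild solutions depend continuously on the datum in $L^\infty$ and can be continued
while they remain bounded. They also satisfy interior derivative estimates.

The function
\[
  \Lambda(z,z')=\frac{\sqrt{t\vee s}+|x-y|}{\sqrt{t\wedge s}}\geq1
\]
satisfies $\Lambda(z,z'')\leq\Lambda(z,z')\Lambda(z',z'')$. We call a weight
$\omega>0$ \emph{$\kappa$--moderate} if
$\omega(z)\leq\Lambda(z,z')^\kappa\omega(z')$. Examples are $1$ and
$\Lambda(z_0,\cdot)^{-\kappa}$.

\begin{lemma}\label{l:kernel}
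Let $\Jc$ be the operator with kernel
$\Kc(z-z')s^{-1/2}\Lambda(z,z')^{1/4}\uno_{s<t}$. It is bounded on $L^q$, and
$[\Jc F]_\infty\lesssim[F]_q+[F]_{2q}$. Hence, for $\frac14$--moderate $\omega$,
\begin{equation}\label{e:kernel}
  \|\omega\,\Ic F\|_X\lesssim[\omega\sqrt t\,F]_q+[\omega\sqrt t\,F]_{2q}.
\end{equation}
\end{lemma}
\begin{proof}
The space integral of the kernel is at most $C(t-s)^{-1/2}s^{-1/2}(t/s)^{1/8}$.
This is homogeneous of degree $-1$, and it defines a bounded operator on $L^q(dt)$
because $\frac58+\frac1q<1$. Young's inequality in space gives the first claim.
For the second, scale to $t=1$. The kernel belongs to $L^{q'}$ on
$\{s<\frac12\}$, since $\frac58q'<1$. It belongs to $L^{(2q)'}$ on
$\{s>\frac12\}$, since $(d+1)(2q)'<d+2$. Apply H\"older's inequality.
\end{proof}

\begin{lemma}\label{l:volterra}
If $\|b\|_{L^q}\leq M$, the operator $\Ic_bw=\Ic(|b|w)$ satisfies
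$\|\Ic_b^n\|_{L^q\to L^q}\leq(n+1)^J2^{-n}$, with $J=J(M)$.
\end{lemma}
\begin{proof}
Since $\Kc$ is in weak $L^{q'}$, the weak Young inequality gives
$\Ic:L^{q/2}\to L^q$. Thus $\|\Ic_b\|\lesssim\|b\|_{L^q}$. Split time into $J$
intervals so that the restrictions $b_1,\dots,b_J$ satisfy
$\|\Ic_{b_i}\|\leq\frac12$. By causality $\Ic_b^n$ is the sum of the products
$\Ic_{b_{i_1}}\cdots\Ic_{b_{i_n}}$ with $i_1\geq\dots\geq i_n$, and there are at
most $(n+1)^J$ of them.
\end{proof}

Our solutions will not be in $L^q$, so we localise this lemma. Define
\begin{gather*}
  \Wc_L(z)=\{(s,y):tL^{-2}\leq s\leq t,\ |y-x|\leq L\sqrt t\},\\
  N_L(a;z)=\sqrt t\,|a(z)|+\|a\|_{L^q(\Wc_L(z))},\qquad
  \|a\|_{L,T}=\sup_{z\in(0,T]\times\Tb^d}N_L(a;z).
\end{gather*}

\begin{proposition}\label{p:linear}
For every $M$ there are $L\geq1$, $\kappa\in(0,\frac1{4q}]$ and $C$ with the
following property. Let $T\leq L^{-2}$ and $\|a\|_{L,T}\leq M$, and let $\omega$
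be $\kappa$--moderate. If $w$ is bounded and $|w|\leq S+\Ic(|a||w|)$ on
$(0,T]\times\Tb^d$, then $\|\omega w\|_X\leq C\|\omega S\|_X$ there. The number
$L$ may be increased at will.
\end{proposition}
\begin{proof}
Since $\omega\lesssim t^{-\kappa/2}$, the function $W=\omega|w|$ has finite $X$
norm. It satisfies $W\leq\omega S+\Tc W$, where $\Tc$ has kernel
$\Kc\Lambda^\kappa|a(z')|$. Let $\Tc_R$ have kernel
$\Kc\uno_{\Lambda\leq R}|a(z')|$, with $R\geq2$. By Lemma~\ref{l:kernel} and
$|a|\leq Ms^{-1/2}$, we have on $L^q$
\begin{equation}\label{e:trunc}
  \|\Tc\|+\|\Tc_R\|\lesssim M,\qquad
  \|\Tc-\Tc_R\|\lesssim M(R^{-1/8}+R^\kappa-1).
\end{equation}

Fix $n$. Partition $(0,T]\times\Tb^d$ into boxes $P=(t_iR^{-2n},t_i]\times U$,
where $t_i=TR^{-2ni}$ and $U$ is a cube of side comparable to $R^n\sqrt{t_i}$. By
sub--multiplicativity of $\Lambda$, the values of $\Tc_R^nF$ on $P$ involve $a$
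and $F$ only on
\[
  P^*=[t_iR^{-4n},t_i]\times\{y:\dist(y,U)\leq R^n\sqrt{t_i}\}.
\]
The overlap of the sets $P^*$ is bounded in terms of $d$ alone. Each of them lies
in some $\Wc_L(z)$ if $L\geq C_dR^{2n}$. Lemma~\ref{l:volterra} with
$b=a\uno_{P^*}$ then gives $\|\Tc_R^n\|\leq C_d(n+1)^J2^{-n}$, uniformly in $R$.

Choose $n$ so that this is at most $\frac14$. By \eqref{e:trunc} we can next
choose $R$ large and $\kappa$ small so that $\|\Tc^n\|\leq\frac12$. Choose $L$
last. Iterating the inequality for $W$ gives $[W]_q\lesssim[\omega S]_q$. Finally,
\eqref{e:kernel} and interpolation give
\[
  [W]_\infty\leq[\omega S]_\infty+CM\bigl([W]_q+[W]_q^{1/2}[W]_\infty^{1/2}\bigr),
\]
and the last term can be absorbed.
\end{proof}

\begin{lemma}\label{l:heat}
Let $f=\sum_{k\neq0}f_ke_k$, $t_0\leq1$ and $0\leq\kappa\leq\frac1q$. On
$(0,t_0]\times\Tb^d$,
\[
  \bigl\|(t/t_0)^{\kappa/2}\e^{t\Delta}f\bigr\|_X^2\lesssim
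  \sum_k\min\bigl\{(|k|\sqrt{t_0})^{1/q},(|k|\sqrt{t_0})^{-\kappa}\bigr\}^2
  |k|^{d-2}|f_k|^2.
\]
On $(0,\infty)\times\R^d$ we have $\|\e^{t\Delta}f\|_X\lesssim\|f\|_H$.
\end{lemma}
\begin{proof}
Let $f^i$ be the part of $f$ with $|k|\sqrt{t_0}\in[2^i,2^{i+1})$, $i\in\Z$. By
Bernstein's inequality, the $X$ norm of $\e^{t\Delta}f^i$ on the slab
$t\sim4^{-j}t_0$ is at most $C2^{-2|i-j|/q}\|f^i\|_{\dot H^{d/2-1}}$. For $j\geq0$
we have $2^{-\kappa j}\leq2^{|i-j|/q}\min\{2^{i/q},2^{-\kappa i}\}$. Sum over $i$,
take the $\ell^2$ norm in $j$, and use Young's inequality. The proof on $\R^d$ is
the same.
\end{proof}

\section{Stochastic estimates}\label{s:stoch}

Once the cut--offs are fixed, only finitely many modes matter. We may then regard
$\xi$ as a standard Gaussian vector whose Euclidean norm $|\cdot|$ is the
$L^2(\Tb^d)$ norm. The isoperimetric inequality \cite{Bor} gives
\begin{equation}\label{e:borell}
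  \Prob[A]\geq\tfrac14\quad\Longrightarrow\quad
  \Prob[\dist(\xi,A)\geq1+r]\leq\e^{-r^2/2},\qquad r\geq0.
\end{equation}

\begin{lemma}\label{l:conc}
Let $\Prob[G]\geq\frac12$. Suppose that $\E[\Phi\uno_G]=0$ and that
$|\Phi(\xi)-\Phi(\xi')|\leq g(\xi')|\xi-\xi'|$ for all $\xi,\xi'\in G$. Then
$\|\Phi\uno_G\|_{L^p(\Prob)}\leq C_p\,\E[g\uno_G]$ for every $p\in[1,\infty)$.
\end{lemma}
\begin{proof}
We may assume $\Phi$ is real. Put $K=4\E[g\uno_G]$ and $A=G\cap\{g\leq K\}$, so
that $\Prob[A]\geq\frac14$. The function
$\Psi(\xi)=\inf_{\xi'\in A}\{\Phi(\xi')+K|\xi-\xi'|\}$ is $K$--Lipschitz, and
$0\leq\Psi-\Phi\leq2K\dist(\cdot,A)$ on $G$. Gaussian concentration and
\eqref{e:borell} give $\|(\Phi-\E\Psi)\uno_G\|_{L^p}\leq C_pK$. Since
$\E[\Phi\uno_G]=0$, this also gives $|\E\Psi|\leq2C_1K$.
\end{proof}

\subsection{Size of the solution}

In this section and the next we assume
$\phi_k\lesssim|k|^{1-d/2}(\log(1+|k|))^{-1/2}$. Fix $M$, and take $L$ and
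$\kappa$ from Proposition~\ref{p:linear} applied with $4M$. Constants may depend
on these numbers and on $\phi$, but never on the cut--off. For $u=u^\chi$ set
\[
  \tau=\sup\{T\leq L^{-2}:u\text{ exists on }[0,T]\text{ and }\|u\|_{L,T}\leq M\}.
\]
Then $\tau>0$ and $u$ exists beyond $\tau$. If $\tau<L^{-2}$, there is a point $x$
with $N_L(u;(\tau,x))=M$. Note that $\tau$ is invariant under translations of
$\xi$.

A prime will denote evaluation at a second sample $\xi'$. The difference $v=u-u'$
solves
\begin{equation}\label{e:diff}
  v=\e^{t\Delta}f+\Vc(u+u',v),\qquad
  f=\sum_{k\neq0}\chi(k)\phi_k\Pi(k)(\xi_k-\xi_k')e_k.
\end{equation}
If $\tau,\tau'\geq t_0$, Proposition~\ref{p:linear} with $\omega=1$ and
Lemma~\ref{l:heat} with $\kappa=0$ give
\begin{equation}\label{e:lip}
  \|v\|_X\lesssim\ell(t_0)^{-1/2}|\xi-\xi'|\qquad\text{on }(0,t_0]\times\Tb^d.
\end{equation}

\begin{lemma}\label{l:size}
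If $G=\{\tau\geq T\}$ has probability at least $\frac12$, then for $t\leq T$ and
$k\neq0$,
\[
  \|\uno_G\sqrt t\,u(t,x)\|_{L^q(\Prob)}\lesssim\ell(t)^{-1/2},\qquad
  \E\bigl[\uno_G|\langle u(t)-\e^{t\Delta}u(0),e_k\rangle|\bigr]\lesssim|k|\,t^{1/6}.
\]
\end{lemma}
\begin{proof}
The event $G$ is translation invariant and $u(t)$ has spatial mean zero. Hence
both $u(t,x)$ and the Fourier coefficient have zero expectation on $G$. The first
bound follows from \eqref{e:lip} and Lemma~\ref{l:conc}. So does the second,
because
\[
  |\langle\Vc(u+u',v)(t),e_k\rangle|
  \lesssim|k|\int_0^ts^{-1/2}\|v(s)\|_{L^1}\,ds
  \lesssim|k|\,t^{\frac12-\frac1q}\|v\|_{L^q}.\qedhere
\]
\end{proof}

\subsection{Dependence on the cut--off}

Let $\tilde\chi$ be a second cut--off. We mark the associated objects with a
tilde, and set
\[
  w=u-\tilde u,\qquad
  \delta=\sup_{k\neq0}|k|^{-\kappa/2}|\chi(k)-\tilde\chi(k)|.
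\]
Fix $p\geq2q$ with $p\kappa>2d$.

\begin{proposition}\label{p:cauchy}
There is $T_1>0$ such that, if $T\leq T_1$ and $G=\{\tau\wedge\tilde\tau\geq T\}$
has probability at least $\frac12$, then
\[
  \mathfrak M:=\sup_{t\leq T,\,x}t^{\kappa/4}\|\uno_G\sqrt t\,w(t,x)\|_{L^p(\Prob)}
  \lesssim\delta.
\]
\end{proposition}
\begin{proof}
Note that $\mathfrak M\leq2M$. Fix $z_0=(t_0,x_0)$ with $t_0\leq T$ and work on
$(0,t_0]$. There $\omega=\Lambda(z_0,\cdot)^{-\kappa}\leq(t/t_0)^{\kappa/2}$. For
$\xi,\xi'\in G$, the double difference $y=w-w'=v-\tilde v$ solves
\[
  y=\e^{t\Delta}(f-\tilde f)+2\Vc(w',\tilde v)+\Vc(u+u'+\tilde v,y),
\]
and $\|u+u'+\tilde v\|_{L,t_0}\leq4M$. Lemma~\ref{l:heat} gives
$\|\omega\e^{t\Delta}(f-\tilde f)\|_X\lesssim\delta t_0^{-\kappa/4}|\xi-\xi'|$. By
\eqref{e:kernel}, H\"older's inequality and \eqref{e:lip},
\[
  \|\omega\Vc(w',\tilde v)\|_X\lesssim[\omega w']_p\,\|\tilde v\|_X
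  \lesssim\ell(T)^{-1/2}[\omega w']_p\,|\xi-\xi'|.
\]
By Proposition~\ref{p:linear}, the function $\Phi=\sqrt{t_0}\,w(z_0)$ therefore
satisfies the Lipschitz condition of Lemma~\ref{l:conc} with
\[
  g=C\delta t_0^{-\kappa/4}+C\ell(T)^{-1/2}[\omega w]_p .
\]
It has zero expectation on $G$, as before. Since
$(t_0/s)^{\kappa/4}\leq\Lambda(z_0,z')^{\kappa/2}$ and $p\kappa/2>d$,
\[
  \E\bigl[\uno_G[\omega w]_p^p\bigr]
  \leq\mathfrak M^pt_0^{-p\kappa/4}\int_{s\leq t_0}\Lambda(z_0,z')^{-p\kappa/2}s^{-q/2}\,dz'
  \lesssim\mathfrak M^pt_0^{-p\kappa/4}.
\]
Thus $\mathfrak M\lesssim\delta+\ell(T)^{-1/2}\mathfrak M$. The last term can be
absorbed when $T$ is small.
\end{proof}

\section{A critical result}\label{s:critical}

We prove Theorem~\ref{t:systems}(1). Choose $r>\sqrt{2d}$ and $\rho<\rho_*$ with
$\lambda r<\rho$. Set
\[
  M_0=\sup\{\|u_f\|_X:f\in H_c,\ \|f\|_H\leq\rho\},\qquad M=M_0+1,
\]
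and define $L$, $\kappa$ and $\tau$ as in Section~\ref{s:stoch}.

\subsection{Local description}

\begin{lemma}\label{l:profile}
There is $R\geq L$ such that the following holds for every cut--off and every
$z=(t,x)$ with $t\leq R^{-2}$. If
\[
  \tau,\tau'\geq t,\qquad|\xi-\xi'|\leq r\sqrt{\ell(t)/2},\qquad
  \|u'\|_{L^q(\Wc_R(z))}\leq1/R,
\]
then $N_L(u;z)<M$.
\end{lemma}
\begin{proof}
Suppose that there is a counterexample for each large $R=n$. Rescale it by setting
$U_n(s,y)=\sqrt{t_n}\,u_n(t_ns,x_n+\sqrt{t_n}y)$ for $(s,y)\in(0,1]\times\R^d$,
and define $U_n'$ in the same way. Both are bounded by $M/\sqrt s$, so they are
locally equicontinuous. Hence $U_n'\to0$ and, along a subsequence, $U_n\to U$,
locally uniformly. In particular $N_L(U;(1,0))\geq M$. By \eqref{e:lip}, the $L^q$
norm of $V_n=U_n-U_n'$ over one spatial period is bounded. The periods diverge, so
$U\in L^q((0,1]\times\R^d)$.

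We identify the datum of $U$. Split the function $f$ of \eqref{e:diff} at the
frequency $K_n=t_n^{-1/2}\e^{-\sqrt{\ell(t_n)}}$. After rescaling, the low part is
bounded by $C\sqrt{t_n}K_n|\xi-\xi'|\to0$. Since $\log K_n\sim\ell(t_n)/2$, the
high part has $\dot H^{d/2-1}(\Tb^d)$ norm at most $(\lambda+o(1))r\leq\rho$. This
norm is scale invariant. The rescaled high part is therefore $|D|^{1-d/2}g_n$,
where $g_n$ has $L^2$ norm at most $\rho$ over one period.

Pass to a weak limit $g$ in $L^2_{\rm loc}$ and put $F=|D|^{1-d/2}g$. Then
$F\in H$ and $\|F\|_H\leq\rho$. The rescaled linear term in \eqref{e:diff}
converges pointwise to $\e^{s\Delta}F$. Indeed, convergence is clear for the part
with frequencies in a compact annulus. Frequencies below $\epsilon$ contribute
$O(\epsilon)$ by Bernstein's inequality, and large frequencies are damped by the
heat kernel.

Now consider $\Vc(U_n+U_n',V_n)$ at a fixed point. By H\"older's inequality on
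unit cubes, times below $\epsilon$ contribute $O(\epsilon^{1/2-1/q})$. For the
remaining times dominated convergence applies. Hence
\[
  U=\e^{s\Delta}F+\Vc(U,U).
\]
Let $F_j=\uno_{|D|\leq j}F$. The difference $U-u_{F_j}$ belongs to $L^q$ and solves
a linear equation whose coefficient $U+u_{F_j}$ is bounded in $L^q$.
Lemmas~\ref{l:volterra} and~\ref{l:heat} give
$\|U-u_{F_j}\|_{L^q}\lesssim\|F-F_j\|_H\to0$. Therefore
$N_L(U;(1,0))\leq\|U\|_X\leq M_0<M$, a contradiction.
\end{proof}

\subsection{The a priori bound}

\begin{proposition}\label{p:apriori}
There are $T_0,c>0$ such that $\Prob[\tau\leq T]\lesssim T^c$ for all $T\leq T_0$
and all cut--offs.
\end{proposition}
\begin{proof}
Let $T\leq T_0\leq(2R)^{-2}$, and assume first that $G=\{\tau\geq T\}$ has
probability at least $\frac12$. For each $t_i=4^{-i}T$, $i\geq0$, take a
$\sqrt{t_i}$--net of $\Tb^d$ with $O(t_i^{-d/2})$ points. To each point
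$z=(t_i,x)$ obtained in this way attach the set
\[
  A_z=G\cap\{\|u\|_{L^q(\Wc_{2R}(z))}\leq1/R\}.
\]
Lemma~\ref{l:size} gives
$\E[\uno_G\|u\|_{L^q(\Wc_{2R}(z))}^q]\leq C_R\,\ell(T)^{-q/2}$. Hence
$\Prob[A_z]\geq\frac14$ if $T_0$ is small.

Suppose $\tau(\xi)\leq T$, and pick $z_*=(\tau,x_*)$ with $N_L(u;z_*)=M$. Choose a
net point $z=(t_i,x)$ with $t_{i+1}<\tau\leq t_i$ and $|x-x_*|\leq\sqrt{t_i}$. Then
$\Wc_R(z_*)\subset\Wc_{2R}(z)$. Lemma~\ref{l:profile}, applied at $z_*$, forces
$\dist(\xi,A_z)\geq r\sqrt{\ell(t_i)/2}$. Fix $r_1\in(\sqrt{2d},r)$. By
\eqref{e:borell},
\[
  \Prob[\tau\leq T]\lesssim\sum_{i\geq0}t_i^{-d/2}\,t_i^{r_1^2/4}\lesssim T^c,
  \qquad c=\tfrac14r_1^2-\tfrac d2>0.
\]

Decrease $T_0$ so that this bound is at most $\frac14$. It remains to remove the
assumption on $G$. Let $T_*$ be the supremum of those $T\leq T_0$ for which
$\Prob[\tau\geq T]\geq\frac12$. Then $T_*>0$ and $\Prob[\tau\geq T_*]\geq\frac12$.
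By the first part, $\Prob[\tau>T_*]\geq\frac34$. The function
$T\mapsto\Prob[\tau>T]$ is right--continuous, so $T_*=T_0$.
\end{proof}

\subsection{Passage to the limit}

Let $s_j=2^{-j}$, with $j$ large. By continuous dependence there is
$\epsilon_j>0$ with the following property. Suppose that a solution is bounded by
$(M+1)/\sqrt t$ on $[s_j,T]$, with $T\leq1$. Then any solution within
$\epsilon_j$ of it at time $s_j$ exists up to $T$ and stays within $2^{-j}$ of it.

On $\{\tau\geq s_j\}$ the gradient of $u(s_j)$ has a deterministic bound. By
Propositions~\ref{p:cauchy} and~\ref{p:apriori}, there is thus $\delta_j>0$ such
that any two cut--offs with $\delta\leq\delta_j$ satisfy
\begin{equation}\label{e:pair}
  \tau\wedge\tilde\tau\geq s_j,\qquad
  \|u(s_j)-\tilde u(s_j)\|_\infty\leq\epsilon_j,
\end{equation}
outside an event of probability $O(2^{-cj})$.

Choose $N_j\uparrow\infty$ with $N_j^{-\kappa/2}\leq\delta_j$. By Borel--Cantelli,
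\eqref{e:pair} holds for the pair $u^{N_j},u^{N_{j+1}}$ for all $j$ beyond a random
$j_0\geq1$. Set $T=s_{j_0}$. By induction on $j\geq j_0$, the solution $u^{N_j}$
exists on $[0,T]$ and satisfies
\[
  \sqrt t\,|u^{N_j}|\leq M+\sum_{j_0\leq i<j}2^{-i}\ \text{ on }(0,T],\qquad
  |u^{N_{j+1}}-u^{N_j}|\leq2^{-j}\ \text{ on }[s_j,T].
\]
So $u^{N_j}$ converges locally uniformly to a smooth solution $u$ with
$\sqrt t\,|u|\leq M+1$.

Given any regularisation and any $j$, the cut--offs $\chi_n$ and
$\uno_{|k|\leq N_j}$ have $\delta\leq\delta_j$ for large $n$. Outside an event of
probability $O(2^{-cj})+\Prob[j_0>j]$, it follows that $u^{\chi_n}$ exists up to
$T$ and that $|u^{\chi_n}-u|\leq3\cdot2^{-j}$ on $[s_j,T]$. This proves the
convergence.

For the initial condition, set $\|f\|_-=\sum_{k\neq0}|k|^{-d-3}|f_k|$. We have
$\E\|\e^{t\Delta}u_0-u_0\|_-\lesssim t$. Apply Lemma~\ref{l:size} with
$G=\{\tau\geq t\}$ and Proposition~\ref{p:apriori} to $u^{N_j}$, and let
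$j\to\infty$. For some $c'>0$ and small $t$ we obtain
\begin{equation}\label{e:ic}
  \Prob\bigl[T\geq t,\ \|u(t)-u_0\|_->t^{c'}\bigr]\lesssim t^{c'}.
\end{equation}
Lemma~\ref{l:last}, at the end of the paper, completes the proof. \qed

\section{A counterexample}\label{s:counter}

We now prove the last two statements of Theorem~\ref{t:systems}. Take the weights
\eqref{e:model} with $-\frac12<\nu\leq0$. For $R>0$ and
$h\in C_c^\infty(\R^d;\R^m)$, set
\begin{equation}\label{e:fh}
  f=|D|^{1-d/2}\,\Pi(D)\uno_{|D|\leq R}\,h\in H_c.
\end{equation}
By Bernstein's inequality, every $f_0\in H_c$ is a uniform limit of such
functions, with $R$ fixed and $\|h\|_{L^2}\to\|f_0\|_H$. The next lemma shows that
these profiles do occur in the datum. It uses the classical device of planting a
signal below the detection threshold.

\begin{lemma}\label{l:plant}
Let $f$ be as in \eqref{e:fh}, with $\|h\|_{L^2}<\sqrt{2d}\,\lambda$ if $\nu=0$.
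Let $E_N$ be translation invariant events depending on $u_0^N$, with
$\limsup\Prob[E_N]>0$. Put $\varepsilon=R/N$. Along a subsequence there are samples
in $E_N$ for which $F_N=\varepsilon u_0^N(\varepsilon\,\cdot)$ converges to $f$
locally uniformly, and $|F_N(y)|\lesssim1+|y|^{1/2}$. If $\nu=0$, they can be
chosen with $F_N$ uniformly bounded.
\end{lemma}
\begin{proof}
Let $a_N=\lambda(\log N)^{-\nu-1/2}$ and
$h_N=a_N^{-1}\varepsilon^{-d/2}h(\cdot/\varepsilon)$. On $\Tb^d$ there are
$n\asymp N^d$ translates of $h_N$ with disjoint supports. The Cameron--Martin
densities $Y_1,\dots,Y_n$ of the corresponding shifts of $\xi$ are independent. By
the von Bahr--Esseen inequality, for $0<\epsilon\leq1$,
\[
  \E\Bigl|\frac1n\sum_iY_i-1\Bigr|^{1+\epsilon}
  \lesssim n^{-\epsilon}\exp\Bigl(\tfrac12\epsilon(1+\epsilon)a_N^{-2}\|h\|_{L^2}^2\Bigr).
\]
By our hypothesis this tends to zero for small $\epsilon$. Translation invariance
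then gives $\Prob[\xi+h_N\in E_N]-\Prob[\xi\in E_N]\to0$.

For the noise $\xi+h_N$, the function $F_N$ is a sum of two terms. The term coming
from $h_N$ is
\[
  (2\pi)^{-d/2}\varepsilon^d\sum_{0<|k|\leq N}\frac{\phi_k|k|^{d/2-1}}{a_N}\,
  |\varepsilon k|^{1-d/2}\,\Pi(k)\hat h(\varepsilon k)\,\e^{\im\varepsilon k\cdot y}.
\]
The fraction is $O(1+\log(N/|k|))$, and it tends to $1$ for $|k|\asymp N$. This
Riemann sum is therefore uniformly bounded and converges to $f$ locally uniformly.

The other term is a stationary Gaussian field with spectrum in the ball of radius
$R$ and variance $O(a_N^2)$. Its supremum over a unit cube is sub--Gaussian at
scale $a_N\to0$. By a union bound, after division by $1+|y|^{1/2}$ it tends to zero
uniformly, in probability. Its global supremum is $O(a_N\sqrt{\log N})$ with
probability tending to one, and this is $O(1)$ if $\nu=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:systems}(2)]
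Suppose that the probability of the stated event $E_N$ does not tend to zero, and
apply Lemma~\ref{l:plant}. The rescaled solutions have uniformly bounded data, so
they are uniformly bounded for a short time. Afterwards they are bounded by
$M/\sqrt t$, up to time $T/\varepsilon^2$. A subsequence converges locally
uniformly to a bounded mild solution with datum $f$, which must be $u_f$. Hence
$[u_f]_\infty\leq M$. By continuous dependence, the same bound holds for all
$f\in H_c$ with $\|f\|_H<\sqrt{2d}\,\lambda$. Thus $\rho^*\geq\sqrt{2d}\,\lambda$.
\end{proof}

\begin{remark}
The radius $\rho_*$ is the exact threshold for Proposition~\ref{p:apriori}, for
every equation. That proposition gives one $M$ such that, for every $L$, there is
$T$ with $\limsup\Prob[\|u^N\|_{L,T}\leq M]>0$. Conversely, suppose that such an
$M$ exists, with $\nu=0$ in \eqref{e:model}. The proof above then yields
$N_L(u_f;z)\leq M$ for all $L$ and $z$. Hence $\|u_f\|_X\leq2M$, and
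$\rho_*\geq\sqrt{2d}\,\lambda$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{t:systems}(3)]
For a complex valued $f$, set $Z_f(s,\cdot)=\e^{s\Delta}\exp(\int_0^\cdot f)$. If
$f$ is periodic with mean zero, then by the Cole--Hopf transform $Z_f$ is an
exponential as long as the solution with datum $f$ stays smooth. In particular it
has no zeros during that time.

For $f_\infty(y)=\im\e^{\im y}/(\e^{\im y}+\frac12)$ we have
$Z_{f_\infty}=\frac23(\e^{-s+\im y}+\frac12)$. This has a non--degenerate zero at
$(s,y)=(\log2,\pi)$. So it has non--zero winding number along a small circle
$\Gamma\subset(0,1)\times\R$ around that point.

The map $f\mapsto Z_f|_\Gamma$ is continuous under locally uniform convergence with
a bound $|f|\lesssim1+|y|^{1/2}$. The function $f_\infty$ is a bounded, locally
uniform limit of elements of $H_c$: truncate it, mollify it to have compact
spectrum, and remove its integral with a wide bump. Hence $Z_f$ has non--zero
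winding number along $\Gamma$ for some $f$ of the form \eqref{e:fh}. Fix this $f$,
and take $\lambda>\|h\|_{L^2}/\sqrt2$ if $\nu=0$.

Let $E_N$ be the event that $u^N$ exists on $[0,R^2N^{-2}]$. If
$\limsup\Prob[E_N]>0$, Lemma~\ref{l:plant} provides samples in $E_N$ for which
$Z_{F_N}$ vanishes inside $\Gamma$. This is a contradiction.
\end{proof}

\section{A super--critical result}\label{s:burgers}

We prove Theorem~\ref{t:burgers}. The primitive of $u_0$ is
\[
  h=\sum_{k\neq0}\sigma_k\zeta_k\e^{\im kx},\qquad
  \sigma_k^2=\frac{\phi_k^2}{2\pi k^2},\qquad
  \zeta_k=-\im\operatorname{sgn}(k)\,\xi_k,
\]
and $(\zeta_k)$ has the same law as $(\xi_k)$. The threshold in the theorem is
$|k|\sigma_k^2=1$. With $h^\chi=\chi(D)h$, the Cole--Hopf transform reads
\[
  u^\chi(t)=\partial_x\log\e^{t\Delta}\mu^\chi,\qquad
  \mu^\chi=\exp\bigl(h^\chi-\tfrac12\E(h^\chi)^2\bigr)\,dx.
\]
The map $\mu\mapsto\partial_x\log\e^{t\Delta}\mu$ is weakly continuous on non--zero
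positive measures, and it is unchanged when $\mu$ is multiplied by a constant.

We use two known results on multiplicative chaos.
\begin{itemize}
\item Let $\sigma_k^2=\gamma^2/(2|k|)$ for large $|k|$, with $0<\gamma<\sqrt2$.
  Then the martingale $\mu^N$ converges in $L^1$ on test functions and arcs. For
  every real $p<2/\gamma^2$ and every arc $I$, the limit satisfies
  $\E\mu(I)^p\lesssim|I|^{p-\gamma^2p(p-1)/2}$. See \cite{Kah}, \cite[Section
  2]{RV} and \cite[Chapter 3]{BP}.
\item If $\sigma_k^2=1/|k|$, then $\sqrt{\log N}\,\mu^N$ converges weakly in
  probability to a non--trivial measure \cite[Theorem 1.3]{JS}.
\end{itemize}
The second limit is a.\,s. non--zero by the zero--one law. This proves statement (2)
of the theorem.

\subsection{Below the threshold}

We prove statement (1). Choose $\gamma<\sqrt2$ so that
$\sigma_k^*=\sigma_k\vee\gamma(2|k|)^{-1/2}$ equals $\gamma(2|k|)^{-1/2}$ for large
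$|k|$. Let $\mu^*$ be the chaos built from $\sigma^*$ and $\zeta$.

For an even sequence $c$ with values in $[0,1]$, consider the Mehler operator
\[
  \Gamma_cF(\zeta)=\E'F\bigl(c\zeta+\sqrt{1-c^2}\,\zeta'\bigr),
\]
where $\zeta'$ is an independent copy of $\zeta$. It is a contraction on $L^1$. By
density of cylinder functions, it is strongly continuous under pointwise
convergence of $c$. We have
$\mu^\chi(\varphi)=\Gamma_{\chi\sigma/\sigma^*}[\mu^*(\varphi)]$. Hence, for every
regularisation, $\mu^{\chi_n}$ converges weakly in probability to the same measure
$\mu$, which is also the a.\,s. limit of the martingale $\mu^N$.

By Jensen's inequality, the measures $\mu^N$ inherit the moment bounds of $\mu^*$
for $p=-1$ and for $1<p<2/\gamma^2$. In the latter case the exponent of $|I|$
exceeds $1$. Summing over dyadic arcs, we find $A\geq1$, $\alpha\in(0,1)$ and random
constants $\Theta_N\geq1$ such that
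\begin{equation}\label{e:theta}
  \Theta_N^{-1}|I|^A\leq\mu^N(I)\leq\Theta_N|I|^\alpha\ \text{ for all arcs }I,
  \qquad\sup_N\E\Theta_N<\infty.
\end{equation}
In particular $\mu\neq0$ a.\,s. So $u=\partial_x\log\e^{t\Delta}\mu$ is a global
smooth solution, and it is the limit of every regularisation.

It remains to show that $u$ attains the datum. A closely related reconstruction of
a log--correlated field from its chaos is proved in \cite{Vih}; we give a direct
argument for our weights. Let $p_t$ be the heat kernel, let $t$ be small, and set
\[
  \pi_x(dy)=\frac{p_t(x-y)\,\mu^N(dy)}{\e^{t\Delta}\mu^N(x)},\qquad
  r=C_A\sqrt{t\ell(t)},\qquad\beta=\sup_x\pi_x(|y-x|>r).
\]
By \eqref{e:theta}, $\e^{t\Delta}\mu^N\gtrsim\Theta_N^{-1}t^{(A-1)/2}$. For $C_A$
large, the Gaussian decay of $p_t$ gives
\begin{equation}\label{e:far}
  \beta\lesssim1\wedge\Theta_N^2t^2\leq\Theta_Nt,\qquad
  \|u^N(t)\|_\infty\lesssim r/t+\Theta_N^2 .
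\end{equation}
By Fatou's lemma, $\|u(t)\|_\infty^2=O(\ell(t)/t)$ a.\,s. as $t\downarrow0$.

Let $\varphi$ have mean zero and $|\varphi|\leq1$. By stationarity, the variable
$F=\int\varphi\,(\log\e^{t\Delta}\mu^N-h^N)\,dx$ is centred. The Gaussian
Poincar\'e inequality gives
\[
  \E F^2\lesssim\sum_{l\neq0}\frac{\E|\hat\varrho(l)|^2}{|l|},\qquad
  \varrho=\int\varphi(x)(\pi_x-\delta_x)\,dx .
\]
The measure $\varrho$ has bounded total variation. Directly from the definitions
and \eqref{e:theta},
\[
  |\hat\varrho(l)|\lesssim|l|r+\beta,\qquad
  |\varrho|(I)\lesssim|I|+r+\beta,\qquad
  |\varrho|(I)\lesssim1\wedge\Theta_N^2t^{-A/2}|I|^\alpha .
\]
Comparison with the Fej\'er kernel gives
$2^{-j}\sum_{|l|\leq2^j}|\hat\varrho(l)|^2\lesssim\sup_{|I|=2^{-j}}|\varrho|(I)$.
The block $|l|\sim2^j$ thus contributes to the bound for $\E F^2$ at most a constant
times
\[
  \min\bigl\{4^jr^2+t,\ \ 2^{-j}+r,\ \ t^{-A/4}2^{-j\alpha/2}\bigr\}.
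\]
Use the first bound for $2^j\leq r^{-1/2}$, the second up to $j=C\ell(t)$, and the
third beyond. This yields $\E F^2\lesssim r^{1/2}\lesssim t^{1/5}$, uniformly in
$N$. Taking $\varphi=\cos kx$ and $\varphi=\sin kx$, and letting $N\to\infty$, we
get $\E\|u(t)-u_0\|_-\lesssim t^{1/10}$. So \eqref{e:ic} holds, and
Lemma~\ref{l:last} applies. \qed

\subsection{Above the threshold}

We prove statement (3). For certain log--correlated fields and approximations,
super--critical chaos is known to converge in law to an atomic measure that is not
a function of the field \cite{MRV,BH}. The following softer argument covers all
weights and all cut--offs. Its last step is the integration by parts familiar from
spin glass theory.

Fix $\theta>1$ and $k_0$ with $|k|\sigma_k^2\geq\theta$ for $|k|>k_0$. Suppose that
$u^{\chi_n}(t)$ converges in probability. The map
$\mu\mapsto\partial_x\log\e^{t\Delta}\mu$ is continuous and injective on the compact
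set of probability measures. Hence the normalised measures
$\mu^{\chi_n}/\mu^{\chi_n}(\Tb)$ converge in probability to a random probability
measure $\mu$. It is a measurable function of $\zeta$, and its law is translation
invariant. Moreover, for every $K$,
\begin{equation}\label{e:factor}
  \mu=\frac{\e^{h^K}\mu_{>K}}{\mu_{>K}(\e^{h^K})},
\end{equation}
where $\mu_{>K}$ depends only on the modes $|k|>K$. In particular, $\mu$ depends
smoothly on any finite set of modes.

\emph{Step 1: $\mu$ is either non--atomic or a Dirac mass.}
Write $h=\sum_ig_i\psi_i$, where the $g_i$ are independent standard real Gaussians
and $\psi_i$ runs through $\sqrt2\sigma_k\cos kx$ and $\sqrt2\sigma_k\sin kx$,
$k\geq1$. For $K\geq k_0$, set $c_i=1/(k\sigma_k^2)\leq1$ if $K<k\leq2K$, and
$c_i=0$ otherwise. Then $\sum_ic_i\psi_i^2\leq2$. Let
$\Lc=\sum_ic_i(g_i\partial_i-\partial_i^2)$.

Take $F=\mu(\varphi)$ with $\varphi$ continuous, and write
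$\bar\varphi=\varphi-\mu(\varphi)$. By \eqref{e:factor},
$\partial_iF=\mu(\bar\varphi\psi_i)$ and
$\partial_i\partial_jF=\mu(\bar\varphi\bar\psi_i\bar\psi_j)$. Jensen's inequality
gives, uniformly in $K$,
\[
  \E(\Lc F)^2=\sum_ic_i^2\,\E(\partial_iF)^2
  +\sum_{i,j}c_ic_j\,\E(\partial_i\partial_jF)^2\lesssim\|\varphi\|_\infty^2 .
\]
The variable $\Lc F$ is orthogonal to all functions of the modes $|k|\leq K$.
Denoting by $F_K$ the conditional expectation of $F$ given those modes, we get
\[
  \sum_{K<k\leq2K}\frac2k\,\E\bigl|\mu(\bar\varphi\,\e^{\im kx})\bigr|^2
  =\E[F\Lc F]\lesssim\|F-F_K\|_{L^2}\longrightarrow0 .
\]
By Wiener's lemma, the measure $\bar\varphi\mu$ has a.\,s. no atoms. Apply this to
$\varphi=\cos$ and $\varphi=\sin$. Any atom $x$ of $\mu$ then satisfies
$\e^{\im x}=\int\e^{\im y}\mu(dy)$, which forces $\mu=\delta_x$.

\emph{Step 2: $\mu$ is non--atomic.}
By \eqref{e:factor}, $\mu=\delta_x$ if and only if $\mu_{>K}=\delta_x$. So the event
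that $\mu$ is a Dirac mass, and the location of that mass, are tail measurable. If
the event had positive probability, $\mu$ would be a deterministic Dirac mass. This
contradicts translation invariance.

\emph{Step 3: a contradiction.}
Let $Y=\sum_{k_0<|k|\leq K}(|k|\sigma_k)^{-1}\zeta_k\e^{\im kx}$. Gaussian
integration by parts, Step 2 and Wiener's lemma give
\[
  \E\mu(Y)=\sum_{k_0<|k|\leq K}\frac{1-\E|\mu(\e^{\im kx})|^2}{|k|}=(2+o(1))\log K.
\]
On the other hand, $\E Y(x)^2\leq\frac2\theta\log K$. By Bernstein's inequality,
$\max|Y|$ is at most $1+o(1)$ times its maximum over a regular grid of
$\lceil K\log K\rceil$ points. Hence
\[
  \E\mu(Y)\leq\E\max|Y|\leq(2+o(1))\,\theta^{-1/2}\log K.
\]
This is impossible, since $\theta>1$. \qed

\medskip
It remains to prove the elementary lemma used for the initial condition.

\begin{lemma}\label{l:last}
Let $u$ be a random smooth solution of \eqref{e:main} on $(0,T]$, with mean zero
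and $T>0$ a.\,s. Assume \eqref{e:ic}, and that $\|u(t)\|_\infty^2=O(\ell(t)/t)$
a.\,s. as $t\downarrow0$. Then a.\,s. $\|u(t)-u_0\|_-\to0$.
\end{lemma}
\begin{proof}
By Borel--Cantelli the convergence holds along $t_i=i^{-2/c'}$. The equation gives
$\|\partial_tu\|_-\lesssim\|u\|_\infty+\|u\|_\infty^2$. The oscillation of $u$ on
$[t_{i+1},t_i]$, in the norm $\|\cdot\|_-$, is therefore $O(i^{-1}\log i)$.
\end{proof}

\end{document}
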